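# Calabi–Yau hyperplane sections and Gorenstein models of Fano fourfolds

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A surface with elliptic hyperplane sections is a scroll or a projection of a del Pezzo surface. It is shown that this dichotomy holds up to dimension four: a projective fourfold with arbitrary singularities whose general hyperplane section is birational to a Calabi–Yau threefold is a scroll or an anticanonical image of a Gorenstein Fano fourfold with canonical singularities. In every dimension there is a Fano model that is Gorenstein in codimension four, and this is optimal for all $n\ge5$. For $n=9$, $n=11$ and all $n\ge13$ there are terminal Fano $n$-folds, with generically finite anticanonical map and Calabi–Yau anticanonical divisors, that are not birational to any Gorenstein canonical Fano variety.

## 1 Introduction

Many Calabi–Yau varieties are found as anticanonical divisors of singular Fano varieties. Such a description is most useful when the ambient space is Gorenstein, so that the divisor is the zero set of a section of a line bundle. In low dimensions one can pass to this situation by a birational map.

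For surfaces this goes back to Castelnuovo [4]: if the hyperplane sections are elliptic, the surface is a scroll or a projection of a del Pezzo surface. Alexeev [1] proved that a $\mathbb Q$-Fano threefold with three-dimensional anticanonical image is birational to a Gorenstein Fano threefold with canonical singularities. His tool was the minimal model program for mobile linear systems, which Mella [14] later applied to uniruled threefolds.

In dimension four, the general anticanonical divisor of a Gorenstein canonical Fano variety is Calabi–Yau, by a theorem of Kawamata [10]. In the converse direction I know only of the toric case. There a Gorenstein model is a reflexive polytope, and Skarke [16] showed that maximal Newton polytopes with an interior lattice point are reflexive in dimensions $n\le4$. Non-reflexive ones occur for $n=5$ (see [2]). Two questions remain:

(i) Do Gorenstein models exist for fourfolds without a torus action?

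(ii) Can they fail to exist in higher dimensions even if every birational map is allowed?

Toric varieties are rational, so they say nothing about (ii).

I answer both questions affirmatively. For (i) the only hypothesis is that the variety carries a generically finite linear system whose general member has Kodaira dimension zero and geometric genus one. Apart from scrolls, every such variety has a Fano model on which the system is anticanonical, and this model is Gorenstein outside a set of codimension five. The examples for (ii) are weighted complete intersections of index one.

Section 2 contains the construction of the model and its consequences for fourfolds. In section 3 I show that codimension five is optimal for each $n\ge5$, and then treat (ii) with a method of Zhuang [18].

## 2 The construction of Gorenstein models

All varieties are complex and projective, of dimension $n\ge2$ unless stated otherwise. A Fano variety is a normal variety whose anticanonical divisor is $\mathbb Q$-Cartier and ample. The terminology for singularities is that of [12].

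Let $\mathcal M$ be a linear system without fixed components. I call it *big* if it defines a generically finite rational map. Its general member is then irreducible, and two general members meet outside the base locus. I say that $\mathcal M$ is *of Calabi–Yau type* if a resolution of its general member has Kodaira dimension $\kappa=0$ and geometric genus $p_g=1$. This holds if that member is birational to a variety with canonical singularities and trivial canonical class. Both notions are unchanged when $\mathcal M$ is replaced by its transform on another birational model.

Suppose that $Y$ is $\mathbb Q$-factorial and that $D\in\mathcal M$ is general. Choose a resolution $g:U\to Y$ on which the transform of $\mathcal M$ is free, and let $L$ be the transform of $D$. For rational $t>0$ write
$$K_U+tL=g^*(K_Y+tD)+G \tag{1}$$
with $G$ exceptional. Following [1], the pair $(Y,t\mathcal M)$ is *terminal* if every $g$-exceptional divisor has a positive coefficient in $G$. This does not depend on $U$.

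As in Alexeev's work, the plan is to move to a model on which the pair is terminal. For $n=3$ the surface $D$ is then smooth. For $n=4$ it may be singular, but its local class groups will have no torsion, and this is enough. We need two lemmas, of which the first is standard.

**Lemma 1:** If $(Y,\mathcal M)$ is terminal, then $Y$ is terminal. Moreover, the general member $D$ is normal and terminal, and $K_D=(K_Y+D)|_D$.

*Proof:* Take $t=1$ in (1). Since $g^*D-L$ is effective, $Y$ is terminal, and hence smooth in codimension two. Since $L$ is smooth and $G\ge0$, the pair $(Y,D)$ is plt, so $D$ is normal [12, 5.51]. Adjunction now gives $K_D=(K_Y+D)|_D$ and
$$K_L=(g|_L)^*K_D+G|_L .$$
Because $Y$ is $\mathbb Q$-factorial, the exceptional locus of $g$ has pure codimension one, so it equals the support of $G$. Every divisor contracted by $L\to D$ therefore has a positive coefficient in $G|_L$. $\Box$

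**Lemma 2:** Let $Y$ be $\mathbb Q$-factorial and terminal of dimension $n$. Let $D\subset Y$ be a normal prime divisor with Gorenstein terminal singularities. Then $D$ is Cartier outside a closed set of dimension at most $n-5$.

*Proof:* I use two known facts.

- On a log terminal variety, the sheaf of a $\mathbb Q$-Cartier Weil divisor is Cohen–Macaulay [12, 5.25].
- On a threefold with Gorenstein terminal singularities, every $\mathbb Q$-Cartier Weil divisor is Cartier [9, Lemma 5.1].

By the first fact,
$$\mathcal N=\mathcal O_Y(-D)/\mathcal O_Y(-2D)$$
has depth $n-1$ at every closed point of $D$. It is thus a Cohen–Macaulay $\mathcal O_D$-module of rank one, and in particular reflexive. Choose $r>0$ with $rD$ Cartier. As $Y$ is smooth at all codimension one points of $D$, the $r$-th reflexive power of $\mathcal N$ is the line bundle $\mathcal O_Y(-rD)|_D$.

Let $\Sigma\subset D$ be the closed set where $\mathcal N$ is not invertible. If $n\le3$, then $D$ is smooth and $\Sigma$ is empty. Let $n\ge4$ and suppose that $\dim\Sigma\ge n-4$. Cutting $D$ with $n-4$ general very ample divisors gives a Gorenstein terminal threefold $T$ that meets $\Sigma$.

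The local equations of $T$ form a regular sequence on $\mathcal N$. Hence $\mathcal N\otimes\mathcal O_T$ is again Cohen–Macaulay of rank one, and its $r$-th reflexive power is invertible. By the second fact it is itself invertible. Nakayama's lemma shows that $\mathcal N$ is cyclic, and therefore invertible, at all points of $T$. This is a contradiction, so $\dim\Sigma\le n-5$.

Now let $y\in D\setminus\Sigma$. Lift a generator of $\mathcal N$ at $y$ to a local section $f$ of $\mathcal O_Y(-D)$. Then $\operatorname{div}f=D+D'$, where $D'$ is effective and does not contain $D$. At a codimension one point of $D$ near $y$, the divisor $D$ has a local equation $s$. There $f$ generates $(s)/(s^2)$, so $f/s$ is a unit. Thus $D'\cap D$ has no component of codimension one in $D$. Since $D'$ is $\mathbb Q$-Cartier, this intersection is empty, and $f$ is an equation for $D$ at $y$. $\Box$

**Theorem 1:** Let $\mathcal M$ be a big linear system of Calabi–Yau type on a normal variety $X$ of dimension $n$. Then one of the following holds.

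(a) $X$ is birational to $D\times\mathbb P^1$ for general $D\in\mathcal M$, and $\mathcal M$ maps the general fibre $\mathbb P^1$ isomorphically onto a line.

(b) $X$ is birational to a Fano variety $Y$ with canonical singularities on which the transform of $\mathcal M$ is contained in $|-K_Y|$. The divisor $K_Y$ is Cartier outside a closed set of dimension at most $n-5$. In particular, $Y$ is Gorenstein if $n\le4$.

*Proof:* Choose a resolution $W\to X$ on which $\mathcal M$ becomes free, and let $B$ be half the sum of two general members. Then $(W,B)$ is klt and $B$ is big. By [3, Corollary 1.4.2], a $(K_W+B)$-minimal model program with scaling terminates. Its result $Y_1$ is $\mathbb Q$-factorial, and is either a minimal model or a Mori fibre space. Let $B_1$ be the image of $B$. On each model I write $D$ for a general member of the transform of $\mathcal M$, so that $B_1\sim_{\mathbb Q}D$.

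*The pair $(Y_1,\mathcal M)$ is terminal.* Take a common resolution $h:U\to W$, $g:U\to Y_1$. Discrepancies increase in the program [12, 3.38], so
$$h^*(K_W+B)=g^*(K_{Y_1}+B_1)+F,$$
where $F\ge0$ is $g$-exceptional and contains every divisor contracted by the program. As $W$ is smooth, $K_U-h^*K_W$ is effective and contains every $h$-exceptional divisor. Since $L\sim_{\mathbb Q}h^*B$, the divisor $G$ of (1) for $t=1$ is $F+K_U-h^*K_W$. It contains all $g$-exceptional divisors. So the pair is terminal, and lemma 1 applies.

*The Mori fibre space gives (a).* Suppose that $-(K_{Y_1}+D)$ is ample over $Z$, with $\dim Z<n$. Since $p_g=1$, the class $K_D$ is effective, so it has nonnegative degree on every curve through a general point of $D$. No such curve can be contracted to a point of $Z$. Hence $\dim Z=n-1$ and $D$ dominates $Z$.

The general fibre $C$ is a smooth rational curve in the smooth locus of $Y_1$, and
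$$0<D\cdot C<-K_{Y_1}\cdot C=2 .$$
Thus $D$ is a birational section. The system $\mathcal M$ has degree one on $C$ and, being big, does not contract it. This is (a).

*The minimal model has $K_{Y_1}+D\sim_{\mathbb Q}0$.* Suppose that $K_{Y_1}+D$ is nef. It is then semiample, because $B_1$ is big [3, Corollary 3.9.2]. Let $\varphi$ be the morphism defined by a multiple. As $D$ is terminal with $\kappa=0$, the image $\varphi(D)$ is a point. Two general members meet, so this point does not depend on $D$. The general members cover a dense subset of $Y_1$, so $\varphi$ is constant, as claimed.

*Passing to a weak Fano variety.* For small rational $\varepsilon>0$, the pair $(Y_1,(1+\varepsilon)B_1)$ is klt. Its log canonical class is $\mathbb Q$-linearly equivalent to the big divisor $\varepsilon D$. A second application of [3] gives a $\mathbb Q$-factorial minimal model $Y_2$, on which $D\sim_{\mathbb Q}-K_{Y_2}$ is nef and big.

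This second program contracts no divisor. Indeed, such a divisor would be covered by curves of negative degree on $D$, and so would be a fixed component of $\mathcal M$. Choose $U$ to dominate $Y_2$ as well. Then the same divisors are exceptional over $Y_1$ and over $Y_2$. For both models the divisor $G$ in (1) is the unique exceptional divisor that is $\mathbb Q$-linearly equivalent to $K_U+L$. Therefore $(Y_2,\mathcal M)$ is terminal.

Kawamata–Viehweg vanishing gives $H^{n-1}(Y_2,\mathcal O)=0$. The singularities of $Y_2$ are rational, so $H^1(U,K_U)=0$. The nonzero section of $K_L$ therefore lifts to a section of $K_U+L$. Its divisor pushes forward to an effective, numerically trivial divisor on $Y_2$, which must be zero. We obtain
$$K_{Y_2}+D\sim0,\qquad K_D\sim0 .$$
By lemma 1, $D$ has Gorenstein terminal singularities. By lemma 2, $K_{Y_2}\sim-D$ is Cartier outside a closed set $\Sigma$ of dimension at most $n-5$.

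*The Fano model.* A multiple of $-K_{Y_2}$ defines a crepant birational morphism $Y_2\to Y$ onto a Fano variety with canonical singularities. The transform of $\mathcal M$ lies in $|-K_Y|$. Over the complement of the image of $\Sigma$, the divisor $K_{Y_2}$ is Cartier and relatively numerically trivial. By the relative base point free theorem [12, 3.24], all its large multiples are pulled back from line bundles there. Comparing two consecutive multiples shows that $K_Y$ is Cartier on this open set. This is (b). $\Box$

Applied to the hyperplane system on the normalization of an embedded variety, the theorem extends Castelnuovo's result.

**Corollary 1:** Let $V\subset\mathbb P^N$ be an irreducible fourfold whose general hyperplane section is birational to a Calabi–Yau threefold. Then either $V$ is birationally ruled by lines over that threefold, or $V$ is the birational image of a Gorenstein canonical Fano fourfold $Y$ under a subsystem of $|-K_Y|$.

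For a complete anticanonical system, no sections are gained or lost.

**Corollary 2:** Let $X$ be a log terminal Fano fourfold such that $|-K_X|$ has no fixed components, is big and is of Calabi–Yau type. Then there is a birational map from $X$ to a Gorenstein canonical Fano fourfold $Y$ that identifies $|-K_X|$ with $|-K_Y|$.

*Proof:* Since $H^3(X,\mathcal O)=0$ and $X$ has rational singularities, a resolution of $X$ carries no nonzero holomorphic 3-form. This excludes (a).

In case (b) we have $K_U+L\sim G$, where $G\ge0$ contains all divisors exceptional over $Y_2$. The push-forward of $G$ to $X$ is linearly equivalent to $K_X+D\sim0$, so it vanishes. Every prime divisor of $X$ thus appears on $Y_2$, and push-forward embeds $|-K_{Y_2}|=|-K_Y|$ into $|-K_X|$. The opposite inclusion is part of theorem 1. $\Box$

**Remarks:** The construction can be made equivariant under any connected algebraic group that preserves $\mathcal M$. For toric $X$ the variety $Y$ is then toric, and corollary 2 becomes the reflexivity statement of [16].

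In dimension three, Alexeev needs no hypothesis on the general member, and he also obtains a free anticanonical system. I do not claim either of these refinements in dimension four.

## 3 Some varieties without a Gorenstein model

To see that theorem 1 cannot be improved, we must exclude all other Fano models of a given variety. The following form of the Noether–Fano argument does this.

**Lemma 3:** Let $X$ be a $\mathbb Q$-factorial Fano variety whose class group has rank one. Let $\mathcal M\sim_{\mathbb Q}-\mu K_X$ be such that $(X,\frac1\mu\mathcal M)$ is terminal. Let $X\dashrightarrow Y$ be a birational map to a Fano variety on which the transform of $\mathcal M$ is $\mathbb Q$-linearly equivalent to $-\mu K_Y$. Then this map is an isomorphism.

*Proof:* On a common resolution we have $K_U+\frac1\mu L\sim_{\mathbb Q}G$, where $G\ge0$ contains all divisors exceptional over $X$. The push-forward of $G$ to $Y$ is $\mathbb Q$-linearly trivial, hence zero. So every prime divisor of $Y$ comes from $X$.

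Push-forward therefore gives a nonzero map $\operatorname{Cl}(X)_{\mathbb Q}\to\operatorname{Cl}(Y)_{\mathbb Q}$. Each prime divisor of $X$ spans the source, so none is contracted. The two Fano varieties are thus isomorphic in codimension one, and they have the same anticanonical ring. $\Box$

**Example:** For $n\ge5$ let $X=\mathbb P(1^5,2^{n-4})$ and $\mathcal M=|-K_X|=|\mathcal O(2n-3)|$. For $n=5$ this is a familiar source of a non-reflexive Newton polytope (compare [2]). Since $\mathcal O(2)$ is very ample, $\mathcal M$ maps $X$ birationally onto its image.

The base locus of $\mathcal M$ is the $\mathbb P^{n-5}$ on which the five coordinates of weight one vanish. Along it, $X$ has transversal singularity $\mathbb C^5/\pm1$, which is not Gorenstein. One blow-up resolves both $X$ and $\mathcal M$. Its exceptional divisor $E$ has discrepancy $3/2$, and $\mathcal M$ vanishes to order $1/2$ along $E$. Hence $K_U+L\sim E$.

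It follows that $\mathcal M$ is of Calabi–Yau type and that $(X,\mathcal M)$ is terminal. By lemma 3, $X$ is the only Fano model on which $\mathcal M$ is anticanonical. Case (a) does not hold, since $X$ is rational. So the bound $n-5$ in theorem 1 is attained, and both corollaries fail in every dimension $n\ge5$.

These examples are rational. For question (ii) we need a variety on which every big linear system gives a terminal pair. This requires a lower bound for colengths, obtained by the monomial degeneration used in [6] and [18].

**Lemma 4:** An ideal $J\subset\mathbb C[[z_1,\dots,z_r]]$ of finite colength with log canonical threshold at most $1$ has colength at least $3^{r-1}$.

*Proof:* Passing to an initial ideal preserves the colength and, by semicontinuity, does not increase the threshold. So we may assume that $J$ is monomial. By Howald's formula [8], the point $(1,\dots,1)$ is not in the interior of the Newton polyhedron of $J$. Hence there are weights $u_i\ge0$ with $\sum u_i=1$ such that $u\cdot\alpha\ge1$ whenever $z^\alpha\in J$.

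The involution $\alpha\mapsto(2,\dots,2)-\alpha$ of $\{0,1,2\}^r$ exchanges the points with $u\cdot\alpha<1$ and those with $u\cdot\alpha>1$. At most $3^{r-1}$ points have $u\cdot\alpha=1$. So at least $(3^r-3^{r-1})/2=3^{r-1}$ monomials lie outside $J$. $\Box$

I also use the following three results.

(A) Let $\widetilde X$ be a smooth complete intersection of codimension $c$ in projective space, with hyperplane class $H$. An effective cycle of codimension $k$ and class $mH^k$ has multiplicity at most $m$ along every subvariety of dimension at least $kc$ [17, Proposition 2.1]. For hypersurfaces this is due to Pukhlikov [15]. Only $k=1,2$ are needed.

(B) If two curves on a smooth surface have local intersection number $e>0$ at a point, then the ideal generated by their equations has log canonical threshold at least $2/\sqrt e$ there [6].

(C) Let $S$ be a smooth divisor in a smooth variety. If a pair restricts to a log canonical pair on $S$, then it is log canonical near $S$ even after $S$ is added to the boundary (inversion of adjunction, see [7]).

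**Theorem 2:** Let $X$ be a general weighted complete intersection of type
$$X_{n+2}\subset\mathbb P(1^{n+1},2)\quad(n\ge9\text{ odd}),\qquad X_{3,\,n+1}\subset\mathbb P(1^{n+1},2,2)\quad(n\ge14\text{ even}).$$
Then $X$ is a terminal Fano $n$-fold that is not Gorenstein, and $|-K_X|$ is big and of Calabi–Yau type. Every birational map from $X$ to a Fano variety with canonical singularities is an isomorphism. In particular, $X$ is not birational to a Gorenstein canonical Fano variety.

*Proof:* Let $c\in\{1,2\}$ be the codimension of $X$. Write $x_0,\dots,x_n$ for the coordinates of weight one and $w_1,\dots,w_c$ for those of weight two.

*The variety $X$.* Substituting $w_i=y_i^2$ gives a complete intersection $\widetilde X\subset\mathbb P^{n+c}$ and a quotient map $\pi:\widetilde X\to X$ with group $\{\pm1\}^c$. The degrees are odd, so $\widetilde X$ contains $\Lambda=\{x=0\}\simeq\mathbb P^{c-1}$.

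Outside $\Lambda$, the variety $\widetilde X$ is smooth by Bertini's theorem. Along $\Lambda$, the derivatives with respect to $x$ form a $c\times(n+1)$ matrix of general forms in $w$. Matrices of rank less than $c$ have codimension $n+2-c>\dim\Lambda$, so this matrix has rank $c$ everywhere. Thus $\widetilde X$ is smooth. Its Picard group is $\mathbb ZH$, so $X$ is $\mathbb Q$-factorial with class group of rank one.

Outside $\Lambda$ all stabilizers are generated by reflections, and the quotient is smooth. Along $\pi(\Lambda)$ the singularities are
$$(\mathbb C^{n-c+1}/\pm1)\times\mathbb C^{c-1}.$$
They are terminal, and they are not Gorenstein because $n-c+1$ is odd. Adjunction gives $K_X=\mathcal O_X(-1)$ and $K_{\widetilde X}=(c-1)H$.

The system $|-K_X|$ is spanned by the $x_j$. For general $x$, the equations are $c$ general polynomials of positive degree in $w_1,\dots,w_c$, so $X\dashrightarrow\mathbb P^n$ is generically finite. The general member is a complete intersection of the same kind with one coordinate $x_j$ fewer. It has trivial canonical class and transversal singularities $\mathbb C^{n-c}/\pm1$, which are canonical. This proves the first assertions.

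The main point is the following claim: *if $\mathcal M\sim_{\mathbb Q}-\mu K_X$ is big, then $(X,\frac1\mu\mathcal M)$ is terminal.*

Suppose not. Then some exceptional divisor $E$ over $X$ has log discrepancy at most $1$ for this pair. Let $Z$ be its centre. The pull-back of $\mathcal M$ is a big subsystem of $|\mu H|$. Let $\mathfrak b$ be its base ideal, and let $\Gamma$ be the intersection cycle of two general members. The class of $\Gamma$ is $\mu^2H^2$.

*The centre has dimension less than $c$.* Assume that $\dim Z\ge c$. Then $X$ is smooth at a general point of $Z$. Put $k=\operatorname{codim}Z\ge2$ and $\theta=\frac1\mu\operatorname{mult}_Z\mathcal M$. Multiplicities do not drop under pull-back, so (A) gives $\theta\le1$.

Near a general point of $Z$, cut with $k-1$ general hypersurfaces containing $Z$. On the intersection, $\frac1\mu\mathcal M$ together with $I_Z^{1-\theta}$ restricts to the smooth divisor $Z$ with coefficient one. By (C), the log discrepancy of $E$ for $(X,\frac1\mu\mathcal M)$ is at least
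$$(k-1)+(1-\theta)=k-\theta .$$
Hence $k=2$ and $\theta=1$.

For a component $\widetilde Z$ of $\pi^{-1}(Z)$ we now have $\Gamma\ge\mu^2\widetilde Z$. By the Lefschetz theorem, the class of $\widetilde Z$ is a positive integer multiple of $H^2$. Therefore $\Gamma=\mu^2\widetilde Z$. But two general members of a big system meet outside the base locus, a contradiction. So $\dim Z\le c-1$.

*A linear section that is not klt.* Let $\widetilde E$ be a divisor over $\widetilde X$ lying above $E$. Its ramification index is at most $2$, since its inertia group is a cyclic subgroup of $\{\pm1\}^c$. The ramification divisor of $\pi$ is effective. The formula for discrepancies under finite maps [12, proof of 5.20] therefore shows that $\widetilde E$ has log discrepancy at most $2$ for $(\widetilde X,\mathfrak b^{1/\mu})$.

If the centre of $\widetilde E$ is a curve, pass to a log resolution and blow up a component of a general fibre of $\widetilde E$ over that curve. This raises the log discrepancy by one. In all cases we obtain a divisor whose centre is a closed point $p\in\widetilde X$ and whose log discrepancy is at most $c+1$.

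Let $V$ be the intersection of $\widetilde X$ with $c+1$ general hyperplanes through $p$. It is a smooth complete intersection in $\mathbb P^{n-1}$, with
$$r=\dim V=n-c-1,\qquad K_V=2cH .$$
The pair $(V,\mathfrak b^{1/\mu})$ is not klt at $p$. Otherwise $(V,\mathfrak b^{1/\mu}\mathfrak m_p^{\varepsilon})$ would be log canonical near $p$ for some $\varepsilon>0$. By (C), every divisor over $\widetilde X$ centred at $p$ would then have log discrepancy at least $c+1+\varepsilon$.

*Doubling the coefficient.* By (A), the points at which $\Gamma$ has multiplicity greater than $\mu^2$ form a closed set of dimension at most $2c-1$. At any other point, apply (B) on a general surface germ and then use (C). This shows that $(\widetilde X,\mathfrak b^{2/\mu})$ is log canonical there.

Since $2c-1\le c+1$, the excluded set meets $V$ in finitely many points. By Bertini's theorem for pairs [11, 4.8] and adjunction, $(V,\mathfrak b^{2/\mu})$ is log canonical outside a finite set. Consequently, for $1\le t<2$ the multiplier ideal
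$$J_t=\mathcal J(V,\mathfrak b^{t/\mu})$$
defines a finite subscheme of $V$.

The sheaf $\mathfrak b\otimes\mathcal O(\mu H)$ is globally generated, so Nadel vanishing [13, §9.4] gives $H^1(V,\mathcal O(K_V+2H)\otimes J_t)=0$. Hence
$$\operatorname{length}(\mathcal O_V/J_t)\le h^0\bigl(V,(2c+2)H\bigr)\le\binom{n+2c+1}{2c+2}. \tag{2}$$

On the other hand, there is a divisorial valuation $v$ on $V$, centred at $p$, with $v(\mathfrak b)\ge\mu a$. Here the positive integer $a$ is its log discrepancy with respect to $V$. Every $f\in J_t$ satisfies
$$v(f)>\frac t\mu\,v(\mathfrak b)-a\ge(t-1)a .$$
For $t>2-1/a$ this forces $v(f)\ge a$, so $J_t$ has log canonical threshold at most $1$ at $p$. Lemma 4 and (2) now give
$$3^{\,n-c-2}\le\binom{n+2c+1}{2c+2}. \tag{3}$$

For $(c,n)=(1,9)$ the two sides are $729$ and $495$. For $(c,n)=(2,14)$ they are $59049$ and $27132$. Raising $n$ by one multiplies the left side by $3$ and the right side by $(n+2c+2)/n<3$. So (3) is false in all our cases, and the claim follows.

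*Other Fano models.* Let $X\dashrightarrow Y$ be a birational map to a Fano variety with canonical singularities. Choose $m$ with $-mK_Y$ very ample, and let $\mathcal M\sim_{\mathbb Q}-\mu K_X$ be the transform of $|-mK_Y|$. By the claim, on a common resolution $K_U+\frac1\mu L$ is $\mathbb Q$-linearly equivalent to an effective divisor $G$ that is exceptional over $X$. Pushing forward to $Y$ shows that $m\ge\mu$.

Since $Y$ is canonical, $K_U+\frac1mL$ is $\mathbb Q$-linearly equivalent to an effective divisor. If $m>\mu$, then $G$ would be big, which is impossible for an exceptional divisor. Thus $m=\mu$, and lemma 3 shows that the map is an isomorphism. $\Box$

**Remark:** For $n=5,6,7,8,10,12$, the example after lemma 3 excludes a Gorenstein model on which the given system is anticanonical. Question (ii), which allows arbitrary birational maps, is not decided here in these six dimensions.
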